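\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{section}

\title[Curves on quartic surfaces and the Weak Lefschetz Property]{Hartshorne--Rao Modules of Curves on Quartic Surfaces and the Weak Lefschetz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

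\begin{abstract}
The Hartshorne--Rao module of a space curve has the \emph{Weak Lefschetz Property} if multiplication by a general linear form has maximal rank in every degree. This property can fail for smooth irreducible curves, and it is not well understood when it does. We prove, in characteristic zero, that it holds for every smooth irreducible curve that lies on a surface of degree at most four, with arbitrary singularities. The bound four is optimal. The proof passes from a general plane section of the curve to its residual on the quartic, which in the critical case consists of two points, and studies how these points move with the plane. Migliore, Nagel, Peterson and Turatti asked whether the property holds in three cases, of degrees $10$, $13$ and $14$. We settle the case of degree $13$, and the other two cases for curves on a quartic. For curves on no quartic these two cases remain open.
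\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hartshorne--Rao module is the basic invariant in the liaison theory of space curves. In this paper we study the rank of multiplication by a general linear form on this module.

We work over an algebraically closed field $k$ of characteristic zero and set $R=k[x_0,\dots,x_3]$. A \emph{curve} is a locally Cohen--Macaulay subscheme $C\subset\PP^3$ of pure dimension one. Its Hartshorne--Rao module
\[
M(C)=\bigoplus_{j\in\mathbb Z}H^1(\cI_C(j))
\]
has finite length. It has the \emph{Weak Lefschetz Property (WLP)} if, for a general linear form $\ell$, each map $\times\ell\colon[M(C)]_{t-1}\to[M(C)]_t$ is injective or surjective.

The kernel of this map consists of the classes of the plane curves of degree $t$ through a general plane section of $C$, modulo those that lift to surfaces containing $C$. It was studied by Laudal \cite{L}, Gruson and Peskine \cite{GP}, Strano \cite{St}, and Huneke and Ulrich \cite{HU}. Their results give conditions for the kernel to vanish. For the WLP one has to show that kernel and cokernel are not both nonzero, also when neither of them vanishes for numerical reasons.

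Migliore, Nagel, Peterson and Turatti \cite{MNPT} investigated the Lefschetz properties of $M(C)$. They showed that a smooth irreducible curve whose module fails the WLP has degree at least $10$, and they found such a curve of degree $15$ \cite[Theorem 5.3, Proposition 5.2]{MNPT}. Below degree $15$ they reduced the problem to curves whose general plane section has one of the $h$-vectors
\begin{equation}\label{eq:three}
(1,2,3,3,1),\qquad(1,2,3,4,2,1),\qquad(1,2,3,4,3,1),
\end{equation}
and they asked whether the WLP holds in these cases \cite[Theorem 5.4, Question 6.4]{MNPT}.

Our main result makes no assumption on the degree of the curve.

\medskip\noindent\textbf{Theorem} (Theorem \ref{thm:main} and Corollary \ref{cor:smooth})\textbf{.}
{\it Let $S\subset\PP^3$ be an integral surface of degree at most four, and let $C\subset S$ be a curve with no component in $\Sing S$. If $S$ is a quartic cone, assume $\deg C\not\equiv2\pmod 4$. Then $M(C)$ has the WLP.

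In particular, $M(C)$ has the WLP for every smooth irreducible curve that lies on a surface of degree at most four.}
\medskip

The second statement is false for quintics (Example \ref{exa:quintic}). Thus five is the least degree of a surface that contains a smooth irreducible curve failing the WLP. For the question above we obtain the following.

\medskip\noindent\textbf{Theorem} (Theorem \ref{thm:small})\textbf{.}
{\it Let $C$ be a smooth irreducible curve of degree $d\le14$ and genus $g$. If $M(C)$ fails the WLP, then $C$ lies on no quartic, and either $d=10$ and $g\le6$, or $d=14$ and $g\le22$.}
\medskip

This answers the question for the second $h$-vector in \eqref{eq:three}. It does not answer it completely for the other two, and we do not know whether curves as in the theorem exist.

We now describe the contents of the paper. Section \ref{sec:background} recalls Strano's lemma and records its dual. These suffice for surfaces of degree at most three, for quartics when $\deg C\not\equiv2\pmod4$, and for the case of degree $13$. In the remaining case, a general plane section of $C$ is linked on the plane quartic to a scheme of length two. In Section \ref{sec:residual} we compute the derivative of this residual with respect to the plane (Proposition \ref{prop:derivative}). The idea of differentiating with respect to the plane comes from the work on lifting cited above.

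The formula has two consequences. In Section \ref{sec:nonruled} it yields two expressions for the line spanned by the residual, and their degrees in the coefficients of the plane differ by four. This forces a two-dimensional family of non-integral plane sections and settles the quartics that are not ruled. In Section \ref{sec:ruled} it shows that the residual does not move when the plane rotates about this line, which settles the ruled quartics. Section \ref{sec:small} contains the applications.

\section{Background}\label{sec:background}

In this section we fix notation and collect the results on plane sections that we need.

Put $V=[R]_1$ and $\fm=(x_0,\dots,x_3)$. Let $A=k[u_0,\dots,u_3]$ be the coordinate ring of $V$, and let $K$ be its field of fractions. From now on
\[
\ell=u_0x_0+\dots+u_3x_3
\]
is the generic linear form. A subscript $K$ denotes extension of scalars. The derivations $\partial_i=\partial/\partial u_i$ act on $N_K$ for every $k$-vector space $N$. For $m=\sum m_ix_i\in V_K$ we set $\partial_m=\sum m_i\partial_i$. Then $\partial_m\ell=m$, and $\partial_\ell$ is the Euler operator.

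The first lemma is a form of Strano's lemma \cite{St}; see also \cite{HU}. We include the proof because we need the precise statement.

\begin{lemma}\label{lem:strano}
Let $N$ be a graded $R$-module of finite length. Assume that $\times\ell\colon[N_K]_{t-1}\to[N_K]_t$ is not injective. Then there are an integer $j\ge1$ and an element $\beta\in[N_K]_{t-j}$ such that
\[
\beta\notin\ell N_K,\qquad\ell^j\beta=0,\qquad\fm\beta\subseteq\ell N_K.
\]
\end{lemma}

\begin{proof}
Write a nonzero element of the kernel as $\ell^{j-1}\beta$ with $j$ as large as possible. Then $(j,\beta)$ satisfies the first two conditions. Among all pairs satisfying them, choose one with $j$ minimal. Applying $\partial_i$ to $\ell^j\beta=0$ gives
\[
\ell^{j-1}(jx_i\beta+\ell\,\partial_i\beta)=0.
\]
The element in parentheses is zero if $j=1$, and it is in $\ell N_K$ by minimality if $j\ge2$. In both cases $x_i\beta\in\ell N_K$.
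\end{proof}

Let $C$ be a curve with $M=M(C)$, and let $Z$ be its section by a plane $\ell_0=0$ that contains no component of $C$. We denote by $\cI_Z$ and $I_Z$ the ideal sheaf and the homogeneous ideal of $Z$ in the plane. There is an exact sequence
\begin{multline}\label{eq:les}
H^0(\cI_C(t))\to H^0(\cI_Z(t))\to[M]_{t-1}\xrightarrow{\ \ell_0\ }[M]_t\\
\to H^1(\cI_Z(t))\to H^1(\cO_C(t-1))\xrightarrow{\ \ell_0\ }H^1(\cO_C(t)).
\end{multline}

\begin{corollary}\label{cor:dual}
Let $Z$ be a general plane section of $C$. If $I_Z$ is generated in degrees at most $t$, then multiplication by a general linear form from $[M]_{t-1}$ to $[M]_t$ is surjective.
\end{corollary}

\begin{proof}
We may work over $K$. Let $N$ be the graded dual of $M$. If the map is not surjective, then $\times\ell\colon[N_K]_{-t}\to[N_K]_{-t+1}$ is not injective. By Lemma \ref{lem:strano}, the module $N_K/\ell N_K$ has a nonzero socle element of degree at most $-t$. Hence its dual $0:_{M_K}\ell$ has a minimal generator of degree at least $t$. By \eqref{eq:les}, $(0:_{M_K}\ell)(-1)$ is a quotient of $I_Z$. So $I_Z$ has a minimal generator of degree at least $t+1$.
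\end{proof}

We also use the following classical results.

\begin{theorem}\label{thm:classical}
Let $Z$ be a general plane section of an integral curve $C$ of degree $d$.
\begin{itemize}
\item[(a)] {\rm(\cite{H}, \cite{MR})} Any two subsets of $Z$ of the same cardinality have the same Hilbert function. The $h$-vector of $Z$ is of decreasing type, that is, once it decreases, it decreases strictly until it reaches zero.
\item[(b)] {\rm(\cite{L}, \cite{GP})} If $Z$ lies on a plane curve of degree $s$ and $d>s^2+1$, then $C$ lies on a surface of degree $s$.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{Se}]\label{thm:segre}
An integral projective surface that contains a two-dimensional family of smooth conics is a linear projection of the Veronese surface.
\end{theorem}

\section{The residual of a general plane section}\label{sec:residual}

The purpose of this section is to show that a failure of the WLP produces a residual of length two, and to compute how this residual varies.

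Let $S\subset\PP^3$ be an integral surface of degree $e\le4$. Let $\cD$ be a Cohen--Macaulay sheaf of rank one on $S$ that is invertible outside a finite set $\Sigma\subseteq\Sing S$. The sheaf
\[
\cD'=\mathcal{H}om(\cD,\cO_S)(e-3)
\]
has the same properties, and $(\cD')'=\cD$. As $\omega_S=\cO_S(e-4)$, Serre duality gives perfect pairings
\[
\langle\ ,\ \rangle\colon H^1(\cD'(-j-1))\times H^1(\cD(j))\to k,
\]
which are compatible with multiplication by linear forms.

\begin{definition}
We call $\cD$ \emph{defective} if $\times\ell\colon H^1(\cD(-1))_K\to H^1(\cD)_K$ is neither injective nor surjective. Equivalently, neither this map nor the corresponding map for $\cD'$ is injective.
\end{definition}

If $C\subset S$ is a curve with no component in $\Sing S$, then $\cD=\cI_{C/S}(t)$ is a sheaf as above, and $H^1(\cD(j))=[M(C)]_{t+j}$. So $M(C)$ fails the WLP exactly when one of these sheaves is defective.

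\emph{Until the end of the proof of Proposition \ref{prop:ruled}, we assume that $\cD$ is defective.} Let $\Gamma\subset S_K$ be the curve defined by $\ell$. It is a geometrically integral plane curve that misses $\Sigma$. Thus the restrictions $\cD_\Gamma$ and $\cD'_\Gamma$ are line bundles, and $\cD_\Gamma\otimes\cD'_\Gamma=\omega_\Gamma=\cO_\Gamma(e-3)$. We write
\[
\delta\colon H^0(\cD_\Gamma(j))\to H^1(\cD(j-1))_K
\]
for the connecting map. Its image is the kernel of $\ell$.

\begin{lemma}\label{lem:two}
One has $e=4$. Moreover, the following statements hold for $\cD$, and likewise for $\cD'$.
\begin{itemize}
\item[(a)] The line bundle $\cD_\Gamma$ has degree two, and $h^0(\cD_\Gamma)=1$.
\item[(b)] The line bundle $\cD_\Gamma(1)$ is globally generated, and $h^0(\cD_\Gamma(1))=4$.
\item[(c)] The kernel of $\ell$ on $H^1(\cD(-1))_K$ is spanned by one element $\alpha$, and $\alpha$ is not in $\ell H^1(\cD(-2))_K$. Equivalently, its restriction to $\Gamma$ is not zero.
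\end{itemize}
\end{lemma}

\begin{proof}
Both $\cD_\Gamma$ and $\cD'_\Gamma$ have nonzero sections. Their degrees add up to $e(e-3)$, so $e\ge3$. Exchanging $\cD$ and $\cD'$ if necessary, we may assume $\deg\cD_\Gamma\le2$. Let $W$ be the zero scheme of a nonzero section of $\cD_\Gamma$. It is empty if $e=3$. If $f$ is the equation of $\Gamma$ in its plane, then
\begin{equation}\label{eq:module}
H^0_*(\cD'_\Gamma)\cong(I_W/(f))(e-3).
\end{equation}

Apply Lemma \ref{lem:strano} to $N=H^1_*(\cD)$ and $t=0$. Since $N_K/\ell N_K$ embeds into $H^1_*(\cD_\Gamma)$, the resulting $\beta$ gives a nonzero socle element of degree $-j<0$ in the latter module. By duality on $\Gamma$, the module \eqref{eq:module} has a minimal generator of degree $j$. So $I_W$ has a minimal generator of degree $j+e-3$.

This is impossible if $e=3$. It is also impossible if $e=4$ and $W$ has length at most one. Hence $e=4$, the ideal $I_W$ is a complete intersection of type $(1,2)$, and $j=1$. In particular $\deg\cD'_\Gamma=2$, so the argument applies to $\cD'$ as well. Now (a) and (b) follow from \eqref{eq:module} and its analogue for $\cD_\Gamma$. By (a) the kernel in (c) has dimension one, and we can take $\alpha=\beta$.
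\end{proof}

We scale $\alpha$ so that its coordinates are coprime forms in $A$, say of degree $p$. Choose an affine open cover $(U_a)$ of $S$ and a \v Cech cocycle $(\alpha_{ab})$ with coefficients in $[A]_p$ that represents $\alpha$. Since $\ell\alpha=0$, we can write
\begin{equation}\label{eq:cech}
\ell\,\alpha_{ab}=\sigma_a-\sigma_b,\qquad\sigma_a\in\cD(U_a)\otimes[A]_{p+1}.
\end{equation}
The $\sigma_a$ glue to a section $\sigma$ of the pull-back of $\cD$ to the incidence variety
\[
I=\{(x,\ell_0)\in S\times V\mid\ell_0(x)=0\}.
\]
For $0\ne\ell_0\in V$, let $\sigma(\ell_0)$ be the induced section of the restriction of $\cD$ to the plane section defined by $\ell_0$. The connecting map sends it to $\alpha(\ell_0)$. In particular, $\sigma$ spans $H^0(\cD_\Gamma)$.

We define $\alpha'$, $p'$ and $\sigma'$ in the same way for $\cD'$. The product $\sigma\sigma'$ is a section of $\cO_I(1)$. As $H^1(\cO_S)=0$, it is the restriction of an element
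\begin{equation}\label{eq:lambda}
\lambda\in V\otimes[A]_{p+p'+2}.
\end{equation}
Let $W,W'\subset\Gamma$ be the zero schemes of $\sigma$ and $\sigma'$. Then the line $\ell=\lambda=0$ cuts out $W+W'$ on $\Gamma$, and it is the only line that contains $W$. If $\cD=\cI_{C/S}(t)$, then $W$ is the residual of the plane section of $C$ in a complete intersection of type $(4,t)$.

For $m,n\in V_K$ consider the operator
\[
\theta_{m,n}=m\,\partial_n-n\,\partial_m.
\]
It is alternating and $K$-bilinear in $m$ and $n$. Since $\theta_{m,n}(\ell)=0$, it commutes with multiplication by $\ell$. So it maps $H^0(\cD_\Gamma)$ to $H^0(\cD_\Gamma(1))$ and commutes with $\delta$. Geometrically, it is a twisted vector field on $I$ that is tangent to the fibers of $I\to S$.

By Lemma \ref{lem:two}(b), the space $H^0(\cD_\Gamma(1))$ is spanned by $V_K\sigma$ and one more section $\tau$, and $\tau$ vanishes at no point of $W$. The main result of this section is:

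\begin{proposition}\label{prop:derivative}
There is some $c\in K\setminus\{0\}$ such that, for all $m,n\in V_K$,
\[
\theta_{m,n}\sigma\equiv c\cdot\det(\ell,\lambda,m,n)\,\tau\pmod{V_K\sigma}.
\]
\end{proposition}

\begin{proof}
Define an alternating form $\omega$ by $\theta_{m,n}\sigma\equiv\omega(m,n)\tau$. On $\Gamma$, Euler's formula gives $\theta_{\ell,n}\sigma=-(p+1)n\sigma$. Hence $\omega$ is a form on $V_K/K\ell$, and this space has the basis $x_0,x_1,x_2$. Write $\theta_{ij}$ and $\omega_{ij}$ for the values at $(x_i,x_j)$. The identity
\begin{equation}\label{eq:koszul}
x_0\theta_{12}+x_1\theta_{20}+x_2\theta_{01}=0
\end{equation}
shows that the linear form $\omega_{12}x_0+\omega_{20}x_1+\omega_{01}x_2$ vanishes on the scheme $W$. So it is a multiple of $\lambda$ modulo $\ell$. This gives the formula with some $c\in K$.

Suppose $c=0$. Then $\theta_{ij}\sigma=v_{ij}\sigma$ with linear forms $v_{ij}\in K[x_0,x_1,x_2]$. By \eqref{eq:koszul}, they form a linear syzygy of $x_0,x_1,x_2$. Thus $v_{ij}=x_i\kappa_j-x_j\kappa_i$ with $\kappa_0,\kappa_1,\kappa_2\in K$.

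The sections $g_i=\partial_i\sigma_a-\kappa_i\sigma_a$ therefore satisfy $x_ig_j=x_jg_i$ on $U_a\cap\Gamma$. Since $x_0,x_1,x_2$ have no common zero on $\Gamma$, there is a section $h_a$ of $\cD_\Gamma(-1)$ over $U_a\cap\Gamma$ with $g_i=x_ih_a$ for $i=0,1,2$. Differentiating \eqref{eq:cech} and restricting to $\Gamma$, we get $x_i\alpha_{ab}=x_i(h_a-h_b)$. So $\alpha$ restricts to a coboundary on $\Gamma$, contrary to Lemma \ref{lem:two}(c).
\end{proof}

\section{Quartics that are not ruled}\label{sec:nonruled}

The goal of this section is to show that $S$ must be ruled. We begin by comparing the degrees of the two sides of Proposition \ref{prop:derivative}.

\begin{proposition}\label{prop:divisor}
There is an irreducible surface $B\subset\PP(V)$ such that, for general $\ell_0\in B$, the sections $\sigma(\ell_0)$ and $\sigma'(\ell_0)$ are not zero, but their product is zero.
\end{proposition}

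\begin{proof}
Consider the functional $\varphi=\langle\alpha',\delta(\,\cdot\,)\rangle$ on $H^0(\cD_\Gamma(1))$. The image of $\delta$ is the kernel of $\ell$ on $H^1(\cD)_K$. Its annihilator is $\ell H^1(\cD'(-2))_K$, which does not contain $\alpha'$ by Lemma \ref{lem:two}(c). So $\varphi\neq0$.

Differentiating $\ell\alpha=0$ gives $m\alpha=-\ell\,\partial_m\alpha$, and therefore
\[
\varphi(m\sigma)=\langle\alpha',m\alpha\rangle=-\langle\ell\alpha',\partial_m\alpha\rangle=0.
\]
It follows that $\varphi(\tau)\ne0$. Applying $\varphi$ to Proposition \ref{prop:derivative}, we obtain
\[
\langle\alpha',\,x_i\partial_j\alpha-x_j\partial_i\alpha\rangle=c\,\varphi(\tau)\cdot\det(\ell,\lambda,x_i,x_j)\qquad(0\le i<j\le3).
\]
The left-hand sides are forms in $A$ of degree $p+p'-1$. By \eqref{eq:lambda}, the determinants are forms of degree $p+p'+3$, and they are not all zero. Hence the determinants have a common irreducible factor. Let $B$ be its zero set.

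For $\ell_0\in B$ the form $\lambda(\ell_0)$ is a multiple of $\ell_0$, which means $\sigma(\ell_0)\sigma'(\ell_0)=0$. The coordinates of $\alpha$ are coprime, so $\alpha(\ell_0)\neq0$ for general $\ell_0\in B$. Thus $\sigma(\ell_0)\ne0$, and similarly $\sigma'(\ell_0)\ne0$.
\end{proof}

\begin{corollary}\label{cor:ruled}
The surface $S$ contains infinitely many lines.
\end{corollary}

\begin{proof}
Assume the contrary. Let $\Gamma_0$ be the plane section given by a general $\ell_0\in B$. The restrictions of $\cD$ and $\cD'$ to $\Gamma_0$ have depth one and are invertible outside a finite set. If $\Gamma_0$ were integral, a product of nonzero sections would be nonzero. So $\Gamma_0$ is not integral. It contains no line, because the planes through a line form only a pencil. Hence $\Gamma_0=Y_1+Y_2$ with smooth conics $Y_1$ and $Y_2$, possibly equal. A conic determines its plane, so each $Y_i$ moves in a two-dimensional family.

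By Theorem \ref{thm:segre} and $\deg S=4$, there is a finite birational morphism $\nu\colon\PP^2\to S$ with $\nu^*\cO_S(1)=\cO_{\PP^2}(2)$. Each $Y_i$ is the isomorphic image of a general line, so it misses $\Sigma$. Outside $\nu^{-1}(\Sigma)$, the sheaf $\nu^*\cD$ is isomorphic to some $\cO_{\PP^2}(j)$, and Lemma \ref{lem:two}(a) gives $j=1$. Thus $\cD$ has degree one on $Y_1$, and so does $\cD'$.

Consider the exact sequence
\[
0\to\cO_{Y_1}(-2)\to\cO_{\Gamma_0}\to\cO_{Y_2}\to0.
\]
Its first term has degree $-4$, so it has no sections after tensoring with $\cD$ or $\cD'$. Hence $\sigma(\ell_0)$ and $\sigma'(\ell_0)$ restrict to nonzero sections on $Y_2$. This contradicts the vanishing of their product.
\end{proof}

\section{Ruled quartics}\label{sec:ruled}

A ruled surface does have a two-dimensional family of reducible plane sections, so we need a second consequence of Proposition \ref{prop:derivative}. For general $\ell_0\in V$, we write $L(\ell_0)$ for the line $\ell_0=\lambda(\ell_0)=0$ and $W(\ell_0)$ for the zero scheme of $\sigma(\ell_0)$.

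\begin{lemma}\label{lem:stationary}
Fix any curve $\Xi\subset S$. For general $\ell_0\in V$ one has:
\begin{itemize}
\item[(a)] The line $L(\ell_0)$ does not meet $\Xi$.
\item[(b)] If $\ell_1$ defines a general plane through $L(\ell_0)$, then $W(\ell_1)=W(\ell_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $\Xi$ is integral. By symmetry, it suffices to show that $W$ misses $\Xi$. The preimage $I_\Xi\subset I$ of $\Xi$ is a vector bundle over $\Xi$, and it is generically finite over $V$. If $W$ meets $\Xi$, then $\sigma$ vanishes on a dense open subset of $I_\Xi$. The $\theta_{ij}$ are tangent to the fibers of $I\to S$, so the sections $\theta_{ij}\sigma$ vanish there as well. This is impossible, since by Proposition \ref{prop:derivative} one of them is nonzero at every point of $W$.

(b) By (a), $W$ lies in the smooth locus of $S$. Let $\cW\subset I$ be the zero scheme of $\sigma$ over a sufficiently small open subset of $V$. It is smooth, because some derivative of $\sigma$ is nonzero along it. Shrinking the open set, we may assume that $\cW$ is \'etale of degree two over it.

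Proposition \ref{prop:derivative} gives $\theta_{\lambda,n}\sigma\in V_K\sigma$, so $\theta_{\lambda,n}$ is tangent to $\cW$. At a point $(x,\ell_0)$ of $\cW$ the form $\lambda$ vanishes, and hence $\theta_{\lambda,n}=-n(x)\partial_\lambda$ there. Choosing $n$ with $n(x)\ne0$, we see that the vector field $\partial_\lambda$ on $S\times V$ is tangent to $\cW$. Its component along $S$ is zero.

Therefore the differential of the rational map $\ell_0\mapsto W(\ell_0)$ annihilates $\partial_\lambda$. Since $\lambda$ is not a multiple of $\ell$, the general fiber of this map has positive dimension in $\PP(V)$. The fiber through $\ell_0$ consists of planes containing the two points of $W(\ell_0)$. So it is dense in the pencil of planes through $L(\ell_0)$.
\end{proof}

\begin{corollary}\label{cor:section}
Let $L=L(\ell_0)$ for a general $\ell_0$. There is a section $\rho$ of $\cD(p+1)$ whose zeros on $S\setminus\Sigma$ are contained in finitely many planes through $L$.
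\end{corollary}

\begin{proof}
Let $y_1,y_2$ be linear forms defining $L$. In each $\sigma_a$, substitute the linear form $y_2(x)y_1-y_1(x)y_2$ for $\ell$. This form vanishes at $x$. By \eqref{eq:cech}, the results glue to a section $\rho$ of $\cD(p+1)$. On the plane defined by $\ell_1=y_1-ty_2$ one has $\rho=y_2^{p+1}\sigma(\ell_1)$. For general $t$, Lemma \ref{lem:stationary}(b) shows that this has no zeros outside $L$.
\end{proof}

\begin{proposition}\label{prop:ruled}
The surface $S$ is a cone.
\end{proposition}

\begin{proof}
Assume that it is not. By Corollary \ref{cor:ruled}, an irreducible one-parameter family of lines covers $S$. Normalizing its base, we get a $\PP^1$-bundle $\widetilde S$ over a smooth curve and a morphism $\nu\colon\widetilde S\to S$ that embeds the fibers as lines.

We use some standard facts on ruled surfaces (see \cite[Section 10.4]{Do}). Since $S$ is neither a plane nor a quadric, $\nu$ is birational and only finitely many lines of $S$ are outside the family. Since $S$ is not a cone, $\nu$ is finite. Moreover, either $S$ is the tangent surface of a curve, or $\nu$ is an immersion along all but finitely many fibers. We proceed in several steps.

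\smallskip
(I) \emph{The choice of $L$.} Let $\Sigma_1\supseteq\Sigma$ be a finite set with the following property: near each $x\in\Sing S\setminus\Sigma_1$ the set $\Sing S$ is a smooth curve, and every point of $\nu^{-1}(x)$ lies on a curve that maps into $\Sing S$. Call a fiber \emph{special} if one of the following holds:
\begin{itemize}
\item its image meets $\Sigma_1$;
\item $S$ is a tangent surface, and the parametrization of its edge is not an immersion at the corresponding point;
\item $S$ is not a tangent surface, and $\nu$ is not an immersion along the fiber.
\end{itemize}
There are finitely many special fibers. Let $\Xi$ be a curve that contains their images, the set $\Sing S$, and the lines outside the family. Choose $L$ and $\rho$ as in Corollary \ref{cor:section}, with $L\cap\Xi=\emptyset$.

Let $E$ be the divisor on $\widetilde S$ defined by $\nu^*\rho$, taking the closure across the finite set $\nu^{-1}(\Sigma)$. By Lemma \ref{lem:two}(a), its degree with respect to $\nu^*\cO_S(1)$ is $2+4(p+1)$. It is supported over finitely many planes $\Pi$ through $L$. We will show that its part over each such $\Pi$ is a multiple of $\nu^*\Pi$. Then the degree of $E$ is divisible by four, which is a contradiction.

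\smallskip
(II) \emph{The components over $\Pi$.} Write $\nu^*\Pi=Y+\sum_ie_iF_i$ with a section $Y$ and distinct fibers $F_i$. Every curve in $\Pi$ meets $L$. Hence no curve contained in $\Xi$ lies in $\Pi$.

It follows that the $F_i$ are not special, and that $\nu$ maps $Y$ and the $F_i$ birationally onto distinct curves. The curve $\nu(Y)$ is not a line. Otherwise it would be outside the family, or it would also be the image of a fiber and so lie in $\Sing S$. Thus
\begin{equation}\label{eq:degrees}
\deg\nu(Y)+\sum_ie_i=4,\qquad\deg\nu(Y)\ge2.
\end{equation}

Let $n_0$ be the multiplicity of $Y$ in $E$, and let $n_i$ be the multiplicity of $F_i$ in $E-n_0\nu^*\Pi$. We have to show $n_i=0$ for all $i$. Let $\pi$ be the equation of $\Pi$, and let $x\in\nu(F_i)\cap\Sing S$. Then $x\notin L\cup\Sigma_1$. In local trivializations at $x$, the quotient $g=\rho/\pi^{n_0}$ is a ratio of two regular functions on $S$. Neither of them vanishes identically on $\Sing S$ near $x$. The divisor of $g\circ\nu$ near $\nu^{-1}(x)$ is $\sum_jn_jF_j$.

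\smallskip
(III) \emph{Tangent surfaces.} In affine coordinates and a local parameter $s$ one has $\nu(s,w)=\gamma(s)+w\gamma'(s)$, and $F_i$ is given by $s=0$. Along $w=0$ the map $\nu$ is not an immersion, so $x=\gamma(0)$ lies in $\Sing S$. The operator $\partial_s-\partial_w$ annihilates, along $w=0$, the pull-back of every regular function on $S$. Hence it annihilates $\log(g\circ\nu)$ along $w=0$. But $g\circ\nu$ is $s^{n_i}$ times a unit. So $n_i/s$ is regular at $s=0$, and $n_i=0$.

\smallskip
(IV) \emph{The other ruled surfaces.} Suppose $n_i\ne0$. The line $\nu(F_i)\subset\Pi$ pulls back to a divisor of degree at least two on $Y$. The point $Y\cap F_i$ occurs in it with multiplicity one, because $Y$ and $F_i$ are transversal and $\nu$ is an immersion there. Hence there are points $y\in Y\setminus F_i$ and $z\in F_i$ with the same image $x$. This point lies in $\Sing S$.

Restrict $g$ to the smooth curve $\Sing S$ near $x$. Computing on a curve over $\Sing S$ through $z$, we see that this restriction has a zero or a pole at $x$. Computing on such a curve through $y$, we conclude that $y$ lies on some $F_j$ with $n_j\ne0$. Clearly $j\ne i$.

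By \eqref{eq:degrees}, $F_i$ and $F_j$ are the only fibers in $\nu^*\Pi$, and $\nu$ embeds $Y$ as a smooth conic. We have shown that $Y\cap F_j$ maps into $\nu(F_i)$. Exchanging $i$ and $j$, also $Y\cap F_i$ maps into $\nu(F_j)$. So these two distinct points of $Y$ both map to the point $\nu(F_i)\cap\nu(F_j)$. This contradiction completes the proof.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
Let $S\subset\PP^3$ be an integral surface of degree at most four, and let $C\subset S$ be a curve with no component in $\Sing S$. If $S$ is a quartic cone, assume $\deg C\not\equiv2\pmod 4$. Then $M(C)$ has the WLP.
\end{theorem}

\begin{proof}
Otherwise $\cD=\cI_{C/S}(t)$ is defective for some $t$. Lemma \ref{lem:two} gives $\deg S=4$ and $4t-\deg C=2$. By Proposition \ref{prop:ruled}, $S$ is a cone. This contradicts the assumption.
\end{proof}

\begin{corollary}\label{cor:smooth}
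If a smooth irreducible curve $C$ lies on a surface of degree at most four, then $M(C)$ has the WLP.
\end{corollary}

\begin{proof}
The curve lies on an integral surface $S$ of degree at most four. If $\deg C\le3$, then $M(C)=0$, so assume $\deg C\ge4$. An integral plane curve of degree at most four has at most three singular points. Hence $C\not\subseteq\Sing S$.

If $S$ is a quartic cone with vertex $P$, projection from $P$ maps $C$ onto a plane quartic. So $\deg C-\mult_PC$ is divisible by four. As $\mult_PC\le1$, we get $\deg C\not\equiv2\pmod4$. Thus Theorem \ref{thm:main} applies.
\end{proof}

The degree bound cannot be improved. The curve in the following example is arithmetically Buchsbaum, as in Chang's work \cite{Ch}. A counterexample to the WLP of the same degree is given in \cite[Proposition 5.2]{MNPT}.

\begin{example}\label{exa:quintic}
Let $\cN$ be a null correlation bundle on $\PP^3$. The bundle $\cN(2)\oplus\Omega^1_{\PP^3}(2)$ is globally generated, of rank five and first Chern class six. Four general sections become dependent along a smooth curve $C$, and they give an exact sequence
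\[
0\to\cO_{\PP^3}^{\,4}\to\cN(2)\oplus\Omega^1_{\PP^3}(2)\to\cI_C(6)\to0.
\]
It follows that $M(C)\cong k(-3)\oplus k(-4)$ as a graded $R$-module. So $M(C)$ fails the WLP. Since $[M(C)]_0=0$, the curve is connected, and hence irreducible. Moreover, $h^0(\cI_C(5))=h^0(\cN(1))=5$, so $C$ lies on a quintic. From $\chi(\cI_C(3))=\chi(\cI_C(4))=-1$ one finds that $C$ has degree $15$ and genus $25$.
\end{example}

\section{Curves of small degree}\label{sec:small}

We now turn to \cite[Question 6.4]{MNPT}. For completeness, the proof below also recovers the reduction to the $h$-vectors \eqref{eq:three}, which is due to \cite{MNPT}.

\begin{theorem}\label{thm:small}
Let $C$ be a smooth irreducible curve of degree $d\le14$ and genus $g$. If $M(C)$ fails the WLP, then $C$ lies on no quartic, and either $d=10$ and $g\le6$, or $d=14$ and $g\le22$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:smooth}, we have $H^0(\cI_C(4))=0$. Let $Z$ be a general plane section, with $h$-vector $(h_i)$, and let $s$ be the initial degree of $I_Z$. Assume that maximal rank fails from degree $t-1$ to degree $t$. By \eqref{eq:les}, we get $t\ge s$ and $h_{t+1}>0$.

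If $s=1$, then $d\ge3$. If $s\ge2$, Theorem \ref{thm:classical}(a) gives $h_s\ge2$, and so $d\ge\binom{s+1}{2}+3$. In particular, $s\le4$. Theorem \ref{thm:classical}(b) excludes $s\le2$, and it excludes $s=3$ if $d\ge11$. The remaining $h$-vectors of decreasing type are $(1,2,3,2,1)$ and those in \eqref{eq:three}. In each case $t=s$.

Assume $d=9$ or $d=13$. By Theorem \ref{thm:classical}(a), a plane curve of degree $j<s$ contains fewer than $\binom{j+2}{2}$ points of $Z$. If the forms in $[I_Z]_s$ had a greatest common divisor of degree $j>0$, then $j<s$ and B\'ezout's theorem would give
\[
d\le\binom{j+2}{2}-1+(s-j)^2,
\]
which is false in both cases. So $[I_Z]_s$ contains a regular sequence of length two.

If $d=9$, then $Z$ is a complete intersection of two cubics. If $d=13$, then two quartics link $Z$ to a scheme with $h$-vector $(1,1,1)$, which is a complete intersection of type $(1,3)$. The mapping cone \cite{PS} then shows that $I_Z$ is generated by three quartics. In both cases $I_Z$ is generated in degree $t$, contrary to Corollary \ref{cor:dual}.

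Thus $d=10$ or $d=14$. In both cases $H^1(\cI_Z(j))=0$ for $j\ge5$, and \eqref{eq:les} yields $H^1(\cO_C(4))=0$. Since $C$ lies on no quartic,
\[
35\le h^0(\cO_C(4))=4d+1-g,
\]
which gives the bounds on $g$.
\end{proof}

We conclude with a further restriction in degree ten.

\begin{proposition}
Let $C$ be a smooth irreducible curve of degree $10$ such that $M(C)$ fails the WLP. Then $C$ meets some line in a scheme of length at least six, or some conic in a scheme of length at least nine.
\end{proposition}

\begin{proof}
Put $M=M(C)$. By the previous proof, the failure occurs at $t=3$, and a general plane section $Z$ has $h^1(\cI_Z(3))=1$ and $h^1(\cI_Z(j))=0$ for $j\ge4$. So $[M]_3\to H^1(\cI_Z(3))$ is surjective, and \eqref{eq:les} gives $H^1(\cO_C(2))=0$. Hence $[M]_2$ and $[M]_3$ both have dimension $r=11-g\ge5$. For every nonzero $\ell_0\in V$, with plane section $Z_0$, the kernel of $\times\ell_0\colon[M]_2\to[M]_3$ is $H^0(\cI_{Z_0}(3))$.

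Suppose that this kernel always has dimension one. Then there is an exact sequence of vector bundles on $\PP(V)$,
\[
0\to\cO(-a)\to\cO(-1)^r\to\cO^r\to\cO(b)\to0.
\]
Comparing Chern characters gives $r=a+b=a^2-b^2=a^3+b^3$. So $a-b=1$ and $ab=0$, which forces $r=1$, a contradiction.

Thus some $Z_0$ lies on two independent cubics. As $Z_0$ has length ten, they have a common factor. If their greatest common divisor is a line, the residual of $Z_0$ with respect to it has length at most four. If it is a conic, the residual has length at most one.
\end{proof}

\begin{thebibliography}{MNPT}

\bibitem[Ch]{Ch} M.-C.~Chang, \emph{Characterization of arithmetically Buchsbaum subschemes of codimension $2$ in $\PP^n$}, J. Differential Geom. \textbf{31} (1990), 323--341.

\bibitem[Do]{Do} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem[GP]{GP} L.~Gruson and C.~Peskine, \emph{Section plane d'une courbe gauche: postulation}, in: Enumerative Geometry and Classical Algebraic Geometry, Progr. Math. \textbf{24}, Birkh\"auser, 1982, 33--35.

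\bibitem[H]{H} J.~Harris, \emph{The genus of space curves}, Math. Ann. \textbf{249} (1980), 191--204.

\bibitem[HU]{HU} C.~Huneke and B.~Ulrich, \emph{General hyperplane sections of algebraic varieties}, J. Algebraic Geom. \textbf{2} (1993), 487--505.

\bibitem[L]{L} O.~A.~Laudal, \emph{A generalized trisecant lemma}, in: Algebraic Geometry (Troms\o, 1977), Lecture Notes in Math. \textbf{687}, Springer, 1978, 112--149.

\bibitem[MR]{MR} R.~Maggioni and A.~Ragusa, \emph{The Hilbert function of generic plane sections of curves of $\PP^3$}, Invent. Math. \textbf{91} (1988), 253--258.

\bibitem[MNPT]{MNPT} J.~Migliore, U.~Nagel, C.~Peterson and E.~Teixeira Turatti, \emph{Weak and strong Lefschetz properties for Hartshorne-Rao modules of curves in $\PP^3$}, arXiv:2605.19434.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

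\bibitem[Se]{Se} C.~Segre, \emph{Le superficie degli iperspazi con una doppia infinit\`a di curve piane o spaziali}, Atti Accad. Sci. Torino \textbf{56} (1921).

\bibitem[St]{St} R.~Strano, \emph{A characterization of complete intersection curves in $\PP^3$}, Proc. Amer. Math. Soc. \textbf{104} (1988), 711--715.

\end{thebibliography}

\end{document}
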